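\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\tr}{\operatorname{tr}}

\title{The overdetermined problem for the normalized $p$-Laplacian without the corner lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee and Kawohl proved that a bounded $C^2$ domain which carries a viscosity solution of $-\Delta_p^Nu=1$ with $u=0$ and constant normal derivative on the boundary is a ball. We give a simpler proof, which needs neither Serrin's corner lemma nor regularity theory at the boundary. A maximum principle in a thin boundary layer shows that a moving plane cannot stop without a contact at an interior point, where the classical maximum principles apply.
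\end{abstract}

\section{Introduction}

By a celebrated theorem of Serrin \cite{S}, the problem
\[
-\Delta u=1\quad\hbox{in }\Omega,\qquad u=0\quad\hbox{and}\quad\frac{\partial u}{\partial\nu}=c<0\quad\hbox{on }\partial\Omega
\]
with constant $c$ is solvable on a bounded connected $C^2$ domain only when this domain is a ball. Serrin argued with Alexandrov's moving planes. A second proof, due to Weinberger \cite{W}, combines a maximum principle with an integral identity.

This note concerns the same problem for the normalized $p$-Laplacian
\[
\Delta_p^Nu=\tr\big(A(\nabla u)\nabla^2u\big),\qquad A(q)=\frac1p\Big(I+(p-2)\frac{q\otimes q}{|q|^2}\Big),
\]
which lacks divergence structure and is discontinuous at critical points of $u$. Banerjee and Kawohl \cite{BK} established the following result.

\begin{theorem}\label{Main}
Let $1<p<\infty$, let $c<0$, and let $\Omega\subset\Rn$ be a bounded connected domain of class $C^2$ with outer normal $\nu$. If
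\begin{equation}\label{problem}
-\Delta_p^Nu=1\quad\hbox{in }\Omega,\qquad u=0\quad\hbox{and}\quad\frac{\partial u}{\partial\nu}=c\quad\hbox{on }\partial\Omega
\end{equation}
has a viscosity solution $u\in C(\overline\Omega)$, then $\Omega$ is a ball.
\end{theorem}

\begin{remark}\label{Neumann}
The Neumann condition has the same weak meaning as in \cite{BK}. If $\varphi\in C^2$ touches $u|_{\overline\Omega}$ from above at $y\in\partial\Omega$, then $\varphi_\nu(y)\le c$, and if it touches from below, then $\varphi_\nu(y)\ge c$. It suffices that this happens near $y$, because $\varphi$ can be glued to a suitable constant elsewhere.
\end{remark}

In \cite{BK}, as in \cite{S}, the plane is stopped at a point of $\partial\Omega$, and the work is done there. One proves $u\in C^{1,\beta}(\overline\Omega)$ with the boundary estimates of \cite{SS1}, linearizes the equation up to the boundary, and treats tangency and orthogonality separately. Orthogonality requires a computation of the second derivatives of $u$ on $\partial\Omega$ and Serrin's corner lemma. It is also the main obstacle for other nonlinear operators, see \cite{SS2}.

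Our proof has none of these steps. It rests on Lemma \ref{key}, which says that for a small fixed $t>0$ the plane can be moved as long as the reflected cap of $\{u\ge t\}$ stays in $\{u\ge t\}$. When the plane stops, there is therefore a contact on the level $u=t$, inside $\Omega$ and at a point where $u$ is of class $C^2$. Apart from textbook material we quote only the interior estimate of \cite{APR}, which is needed in \cite{BK} as well.

\begin{remark}
The closest earlier argument is that of Ciraolo, Magnanini and Sakaguchi \cite{CMS1}, which builds on work of the last two authors. They also move planes across an interior level surface. However, they assume that this surface is parallel to $\partial\Omega$, so that the inclusion of caps passes to $\Omega$ for geometric reasons. In \cite{CMS2} they suggest that Serrin's theorem might be reached without the corner lemma by letting such a surface tend to $\partial\Omega$. We keep the level fixed and derive the inclusion from the Neumann condition. The quotient used for this purpose is the classical device for narrow domains, see \cite{PW,BN}. From \cite{AG,BK} we take the idea of applying the strong maximum principle only near $\partial\Omega$, where $\nabla u\ne0$, and weak comparison elsewhere.
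\end{remark}

\section{Definitions and Comparison Result}

The matrix $A(q)$ depends only on the direction of $q$. It has the eigenvalue $\gamma:=\frac{p-1}p$ in that direction and the eigenvalue $\frac1p$ in the orthogonal ones. Hence $\Delta_p^N$ commutes with isometries, and for $C^2$ functions $v$ and $\psi$ with $\nabla v\ne0$ and $\psi'>0$
\begin{equation}\label{chain}
\Delta_p^N\psi(v)=\psi'(v)\,\Delta_p^Nv+\gamma\,\psi''(v)\,|\nabla v|^2 .
\end{equation}

The usual definition by semicontinuous envelopes \cite{CIL,BK} reads as follows.

\begin{definition}\label{vs}
Let $f$ be a constant. A continuous function $v$ is a {\bf viscosity solution} of $-\Delta_p^Nv=f$ in an open set $D$ if, whenever $\varphi\in C^2$ and $\varphi-v$ has a local minimum (resp.\ maximum) at $x\in D$, the inequality
\[
-\tr\big(A(q)\nabla^2\varphi(x)\big)\le f\qquad(\hbox{resp. }\ge f)
\]
holds for $q=\nabla\varphi(x)$ if this vector is nonzero, and for some $q\neq0$ otherwise.
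\end{definition}

For $f=1$, a function with vanishing gradient and Hessian at $x$ can never touch $v$ from below at $x$. In particular a solution of \eqref{problem} has no interior minimum and is positive in $\Omega$.

We shall use this special case of \cite[Theorem 1.1]{APR}.

\begin{proposition}\label{reg}
There are $\alpha\in(0,1)$ and $C_0$, depending only on $n$ and $p$, such that every viscosity solution of $-\Delta_p^Nv=f$ in $B_1$ with $0\le f\le1$ and $|v|\le2$ is of class $C^{1,\alpha}_{loc}$ and satisfies $[\nabla v]_{C^{\alpha}(B_{1/2})}\le C_0$.
\end{proposition}

By scaling, every solution of $-\Delta_p^Nv=1$ is of class $C^{1,\alpha}_{loc}$. Near a point where $\nabla v\ne0$ it solves a linear equation with the H\"older coefficients $A(\nabla v(x))$. On a small ball it then agrees with the classical solution that has the same boundary values \cite[Theorem 6.13]{GT}. Thus \emph{solutions are of class $C^2$ away from their critical points}.

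The comparison principle is known, see \cite[Section 2]{BK} and the references there. We include the standard proof by doubling of variables.

\begin{proposition}\label{comp}
If $D$ is bounded and open and $v_1,v_2\in C(\overline D)$ solve $-\Delta_p^Nv=1$ in $D$, then $v_1-v_2$ attains its maximum on $\partial D$.
\end{proposition}

\begin{proof}
Otherwise, for $\theta>1$ close to $1$ and $j$ large, $v_1(x)-\theta v_2(y)-j|x-y|^4$ attains its maximum at some $(x,y)\in D\times D$. If $x=y$, then $v_2$ is touched from below by a function with vanishing gradient and Hessian, which is impossible. Hence $\nabla v_1(x)=\theta\nabla v_2(y)=:q\ne0$, and $v_1,v_2$ are of class $C^2$ near these points. Translating $x$ and $y$ together gives $\nabla^2v_1(x)\le\theta\nabla^2v_2(y)$. Taking the trace against $A(q)$ yields $-1\le-\theta$, a contradiction.
\end{proof}

\section{Proof of Main Result}

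Replacing $u$ by $c^{-2}u(|c|x)$ we may assume $c=-1$. We set $u=0$ outside $\Omega$. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$, and fix $\delta>0$ so that $d$ is of class $C^2$ near $\{|d|\le\delta\}$, see \cite[Lemma 14.16]{GT}. A barrier argument, given in the Appendix, shows that
\begin{equation}\label{slope}
\frac{u(x)}{d(x)}\to1\quad\hbox{and}\quad\liminf|\nabla u(x)|\ge1\qquad\hbox{as }d(x)\to0^+.
\end{equation}

We first continue $u$ across $\partial\Omega$ as a supersolution. Define $k$ and $h$ by
\[
\gamma k=3+\max_{|d|\le\delta}|\Delta_p^Nd|,\qquad h=\frac{1-e^{-kd}}k .
\]
By \eqref{chain},
\begin{equation}\label{h}
|\nabla h|=1-kh,\qquad\Delta_p^Nh=e^{-kd}(\Delta_p^Nd-\gamma k)\le-1\qquad\hbox{where }-\delta<d\le0 .
\end{equation}
Let $U=u$ in $\overline\Omega$ and $U=h$ elsewhere. Then $U\le u$, and by \eqref{slope} $U$ is differentiable at the points of $\partial\Omega$, with $\nabla U=\nabla h$ there. If $\varphi\in C^2$ touches $U$ from below at $y$, then
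\begin{equation}\label{super}
\Delta_p^N\varphi(y)\le-1,\qquad\hbox{provided that }d(y)>-\delta\hbox{ and }\nabla\varphi(y)\ne0 .
\end{equation}
For $y\in\Omega$ this is Definition \ref{vs}. For $y\notin\Omega$, the function $\varphi-h$ vanishes at $y$ together with its gradient, and near $y$ it is nonpositive outside $\Omega$. So the quadratic form $\nabla^2(\varphi-h)(y)$ is nonpositive on a half-space of directions, hence on all directions, and \eqref{h} applies.

Now fix $t>0$ and put
\[
K=\{u\ge t\},\qquad S=\{0<u<2t\}.
\]
Since $u>0$ in $\Omega$ and \eqref{slope} holds, we can take $t$ so small that
\begin{equation}\label{t}
e^{2kt}<2,\qquad|\nabla u|\ge\tfrac12\ \hbox{ in }S,\qquad\operatorname{dist}(\cdot,K)<\delta\ \hbox{ in }\overline\Omega .
\end{equation}
In particular $u\in C^2(S)$.

\begin{lemma}\label{key}
Let $H$ be an open half-space and $\sigma$ the reflection in $\partial H$. If $\sigma(K\cap H)\subset K$, then $u\le u\circ\sigma$ in $H$.
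\end{lemma}

\begin{proof}
Consider the layer $Q=\{x\in\overline\Omega\cap\overline H:u(x)\le t\}$. For $x\in Q$ choose $z\in K$ with $|x-z|<\delta$. If $z\in H$, then $\sigma z\in K$ and $|\sigma x-\sigma z|<\delta$. If $z\notin H$, then $|\sigma x-z|\le|x-z|<\delta$. In both cases $d(\sigma x)>-\delta$.

We claim that $u\le U\circ\sigma$ in $Q$. If not, then
\[
s:=\max_Q\frac{u-U\circ\sigma}{2-e^{2ku}}>0 .
\]
Let $x$ be a maximum point. The numerator is nonpositive on $\partial H$ and, by hypothesis, where $u=t$. Hence $x\in H$ and $u(x)<t$, and the function
\[
\varphi:=u-s\,(2-e^{2ku})
\]
touches $U\circ\sigma$ from below at $x$, relative to $\overline\Omega$.

If $x\in\Omega$, then $x\in S$. From \eqref{chain}, \eqref{t} and $\gamma k\ge3$ we obtain at $x$
\[
\Delta_p^N\varphi=-1+2ks\,e^{2ku}\big(2\gamma k|\nabla u|^2-1\big)>-1 .
\]
This contradicts \eqref{super} for $\varphi\circ\sigma$ at the point $\sigma x$.

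If $x\in\partial\Omega$, then $U(\sigma x)=\varphi(x)=-s$. So $\sigma x\notin\overline\Omega$, and $|\nabla U(\sigma x)|=1+ks$ by \eqref{h}. But by \eqref{slope} the inner normal derivative of $\varphi$ at $x$ equals $1+2ks$. Thus $\varphi$ cannot stay below $U\circ\sigma$, and the claim is proved.

Consequently $u\le u\circ\sigma$ in $Q$. In $D=\{u>t\}\cap H$ both $u$ and $u\circ\sigma$ solve the equation, and $\partial D\subset Q\cup\partial H$, so Proposition \ref{comp} extends the inequality to $D$. In $H\setminus\Omega$ it is trivial.
\end{proof}

We can now move the planes. Fix a direction, which we take as the $x_1$-axis, and write $x=(x_1,x')$. Let $H_\lambda=\{x_1>\lambda\}$ and $\sigma_\lambda x=(2\lambda-x_1,x')$. Call $\lambda$ \emph{admissible} if $u\le u\circ\sigma_\lambda$ in $H_\lambda$. The admissible values form a closed set which contains all large numbers and is bounded below. So there is a least $\lambda_0$ such that every $\lambda\ge\lambda_0$ is admissible. We translate so that $\lambda_0=0$, and write $H=H_0$, $\sigma=\sigma_0$, $v=u\circ\sigma$ and $w=v-u$. Then $w\ge0$ in $\overline H$.

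\medskip\noindent
\emph{Step 1: An interior contact.} Take inadmissible values $\lambda_j\to0$. By Lemma \ref{key} there are points $x^j\in H_{\lambda_j}$ with
\[
u(\sigma_{\lambda_j}x^j)<t\le u(x^j).
\]
A subsequence converges to some $z\in\overline H$ with $v(z)\le t\le u(z)$. Since $w(z)\ge0$, we get $u(z)=t$ and $w(z)=0$. If $z\in\partial H$, then the segments from $\sigma_{\lambda_j}x^j$ to $x^j$ shrink to $z$ and contain points where $u_{x_1}>0$. In that case $w_{x_1}(z)=-2u_{x_1}(z)\le0$.

Let $y\in S\cap\overline H$ be any zero of $w$. Then $\sigma y\in S$ as well. On a small ball $B$ around $y$, therefore, $u$ and $v$ are classical solutions with bounded Hessians and with gradients of length at least $\frac12$. Subtracting their equations gives
\[
\big|\tr\big(A(\nabla v)\nabla^2w\big)\big|=\big|\tr\big((A(\nabla u)-A(\nabla v))\nabla^2u\big)\big|\le C|\nabla w| .
\]
So $w$ solves a linear uniformly elliptic equation with bounded coefficients in $B$. By the strong maximum principle and Hopf's lemma \cite[Theorem 3.5 and Lemma 3.4]{GT}, $w\equiv0$ in $B\cap H$, unless $y\in\partial H$ and $w_{x_1}(y)>0$. This exception does not occur at $y=z$. Hence
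\[
Z:=\{y\in S\cap H:w(y)=0\}
\]
is open and nonempty. Its complement $Z'$ in $S\cap H$ is open by continuity.

\medskip\noindent
\emph{Step 2: Symmetry of $\Omega$.} Since all $\lambda\ge0$ are admissible, $u(\cdot,x')$ is nonincreasing on $[0,\infty)$. The line over $x'$ therefore meets $S\cap H$ in an interval, which is nonempty exactly when $u(0,x')>0$. Such an interval lies entirely in $Z$ or entirely in $Z'$. Thus the projections $G$ and $G'$ of $Z$ and $Z'$ are disjoint open sets with union $\{x':u(0,x')>0\}$. The set
\[
\Omega_0:=\{x:\ x'\in G,\ u(|x_1|,x')>0\}
\]
is open, nonempty and symmetric in $x_1$, and it lies in $\Omega$ because $w\ge0$ in $H$. Since $w=0$ on $Z$, its points satisfy
\[
u(|x_1|,x')\ge\min\{u(x),2t\}.
\]
If $x\in\Omega\cap\overline{\Omega_0}$, this inequality passes to the limit and gives $u(0,x')\ge u(|x_1|,x')>0$. As $x'\in\overline G$ cannot belong to $G'$, we get $x\in\Omega_0$. So $\Omega_0$ is also closed in the connected set $\Omega$, and $\Omega=\Omega_0$. In particular $\partial H$ contains the barycenter of $\Omega$.

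\medskip\noindent
\emph{Step 3: Conclusion.} Put the origin at the barycenter. By Step 2 we then have $\lambda_0=0$ in every direction. If $|y|<|x|$, the hyperplane that reflects $x$ to $y$ separates $x$ from the origin. It is therefore admissible, and $u(y)\ge u(x)$. Hence the bounded open set $\Omega=\{u>0\}$ contains $B_{|x|}(0)$ whenever it contains $x$, and so it is a ball. \hfill\qed

\section{Appendix}

It remains to verify \eqref{slope}. We keep the notation of Section 3, with $c=-1$.

\begin{lemma}
The solution $u$ is $1$-Lipschitz on $\overline\Omega$ and satisfies \eqref{slope}.
\end{lemma}

\begin{proof}
Let $\theta>1$ and suppose that $u(x)-u(y)-\theta|x-y|$ has a positive maximum $M$ over $\overline\Omega\times\overline\Omega$, attained at $(x,y)$. By Proposition \ref{comp}, applied to $u(\cdot+x-y)$ and $u$ in $\Omega\cap(\Omega+y-x)$, we may assume that one of the two points lies on $\partial\Omega$. It must be $y$, since $u(x)>u(y)\ge0$. By maximality $y$ is a boundary point nearest to $x$. So $u(x)-M-\theta|x-\cdot\,|$ touches $u$ from below at $y$ with normal derivative $-\theta<-1$, contrary to Remark \ref{Neumann}. Thus $u$ is $1$-Lipschitz, and $u\le d$ in $\overline\Omega$.

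For the lower bound we use Hopf's barrier. Choose $m$ so large that $\tr(A(q)\nabla^2|\xi|^{-m})\ge1$ for all $q\ne0$ and $0<|\xi|\le1$, and fix $\varepsilon\in(0,\frac14)$. Suppose that $u(z)\le(1-4\varepsilon)r$ at some $z\in\Omega$, where $r=d(z)<\delta/2$. Then $u\le d-2\varepsilon r$ on $\overline{B_{\varepsilon r}(z)}$ by the Lipschitz bound. The function
\[
\varphi(x)=d(x)-\varepsilon^{m+1}r\Big(\frac{r^m}{|x-z|^m}-1\Big)
\]
therefore satisfies $\varphi\ge u$ on $\partial B_{\varepsilon r}(z)$ and on $\overline\Omega\setminus B_r(z)$. In the annulus between these sets we have, for all $q\ne0$,
\[
\tr\big(A(q)\nabla^2\varphi\big)\le C-\frac{\varepsilon^{m+1}}r,
\]
where $C$ depends only on $p$ and $\Omega$. If $r$ is small in terms of $\varepsilon$, the right-hand side is less than $-1$. Then $\varphi-u$ has no local minimum in the annulus, and $\varphi\ge u$ there too. So $\varphi$ touches $u$ from above at the boundary point nearest to $z$, with $\varphi_\nu=-1+m\varepsilon^{m+1}>-1$, again contrary to Remark \ref{Neumann}. This proves $u/d\to1$.

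Finally, let $r=d(z)>0$ be small and $\omega=\nabla d(z)$. The function $v(\xi)=u(z+r\xi)/r$ satisfies $0\le v\le2$ and $-\Delta_p^Nv=r$ in $B_1$. For $0<\tau<\frac12$, Proposition \ref{reg} gives
\[
|\nabla u(z)|=|\nabla v(0)|\ge\frac{v(\tau\omega)-v(0)}\tau-C_0\tau^\alpha .
\]
Since $d(z+\tau r\omega)=(1+\tau)r$ and $u/d\to1$, the quotient tends to $1$ as $r\to0$, uniformly in $z$. Letting then $\tau\to0$ completes the proof.
\end{proof}

\end{document}
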